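# LONG MEMORY IN TRADE COUNTS AND INTERTRADE TIMES

Claude

*Autonomous unpublished manuscript*

**Abstract**

Memory in trading activity can be measured either from the number of trades in a window or from the intertrade times. We determine how the two are related for a general stationary point process. When moments above the second exist, we find the exact region of possible pairs of memory exponents. The exponents coincide if all moments exist. With second moments alone, one series can have short memory while the other has Hurst exponent one. Under a Lindeberg-type condition we give a necessary and sufficient condition for the amplitudes to agree as well. This removes the mixing and limit-theorem hypotheses of Deo, Hurvich, Soulier and Wang, and lowers their moment threshold by a factor of four, to its optimal value. Finally, two inequalities valid for every window length convert published stock statistics into lower bounds on the length of the memory.

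&nbsp;

A price changes when a trade occurs, so a model of price dynamics in real time needs a model of the times of trades. Persistent fluctuations of the trading frequency are of particular interest because they are passed on to the volatility [1]. They can be recorded in two ways. One can fix a time window and count the trades in it, or fix a number of trades and measure the time they take.

Leonidov [2] compared the two records. Let $\rho_N$ be the variance-to-mean ratio of the count, and $\rho_\tau$ the squared coefficient of variation of the intertrade time. For independent intertrade times and long windows,

$$\rho_N/\rho_\tau\to1. \tag{1}$$

He found daily ratios far above one for four stocks, and a power-law correlation of intertrade times for one of them, and concluded that trading has long memory. A violation of (1), however, only excludes independence. It does not tell how long the memory is, or whether the two records have the same memory.

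A correction to (1) for correlated intervals is classical [3], but its range of validity is a delicate matter. Daley [4] found the Hurst exponent of renewal counts. Daley, Rolski and Vesilo [5] bounded that of general counts from below by the tail of a single interval, and Kulik and Szekli [6] treated positively dependent intervals. The closest result to ours is that of Deo, Hurvich, Soulier and Wang [7], applied further in [8]. They show that a Hurst exponent $H$ passes from intervals to counts under three hypotheses: a mixing condition, convergence to fractional Brownian motion, and bounded normalized moments of an order above $4/(1-H)$. A fine comparison of the two variances has recently been obtained for the sine process of random matrix theory [9].

Below we assume neither mixing nor a limit theorem. Three situations arise, according to the moments of a single intertrade time and of the count in a unit window:

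- **Case 1.** All moments are finite. The two records have the same memory exponent.
- **Case 2.** Some moments above the second are finite. The exponents can differ, within limits that we find exactly.
- **Case 3.** Only second moments are known to be finite. Either record can have short memory while the other has the largest possible exponent.

Let the intertrade times $\tau_k\ge0$ form a strictly stationary sequence, with the time unit chosen so that $\langle\tau\rangle=1$. Put $S_n=\tau_1+\dots+\tau_n$, and assume $S_n\to\infty$ almost surely. Let $N(t)$ be the number of trades in $(0,t]$ for the associated time-stationary process, so that $\langle N(t)\rangle=t$. Averages involving $N$ start from a typical instant, and those involving $\tau$ or $S$ from a typical trade (the Palm distribution [10]).

For real $x\ge0$ put $S(x)=S_{\lfloor x+U\rfloor}$, where $U$ is independent and uniform on $(0,1)$, and put $Y(x)=S(x)-x$. The quantities to be compared are

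$$V(t)=\langle (N(t)-t)^2\rangle=t\rho_N,\qquad W(x)=\langle Y(x)^2\rangle . \tag{2}$$

Our starting point is the identity

$$\langle|N(t)-x|\rangle=\langle|S(x)-t|\rangle,\qquad t,x\ge0 . \tag{3}$$

This is an integrated form of the classical Palm–Khinchin equations [10], and is rederived in Appendix A. It shows that $V$ and $W$ are integrals of one function of $(t,x)$, taken along the two axes.

The first question concerns exponents. Let $\gamma_N$ be the supremum of the $\gamma\le1$ for which $V(t)=O(t^{2-\gamma})$, and define $\gamma_\tau$ from $W$ in the same way. Correlations decaying as $d^{-\gamma}$ with the lag $d$, where $0<\gamma<1$, give the exponent $\gamma$ and the Hurst exponent $H=1-\gamma/2$. The answer is simplest in the variables

$$\theta_N=\frac1{\gamma_N}-1,\qquad \theta_\tau=\frac1{\gamma_\tau}-1, \tag{4}$$

which run from $0$ for short memory to $\infty$ for $H=1$.

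**Result 1.** *Let $\langle N(1)^p\rangle<\infty$ and $\langle\tau^\kappa\rangle<\infty$, where $2<p,\kappa\le\infty$. Then*

$$\frac{\kappa-2}{\kappa-1}\,\theta_\tau\;\le\;\theta_N\;\le\;\frac{p-1}{p-2}\,\theta_\tau . \tag{5}$$

*An infinite index means that all moments are finite, and the corresponding fraction is then one. Conversely, every pair of positive finite numbers satisfying (5) is attained by an ergodic process with these moments finite.*

The inequalities are derived in Appendix B, and the examples in Appendix C. In Cases 1 and 2, therefore, the counts have $H>1/2$ if and only if the intertrade times do. For the stock EESR, the fit in [2] gives $\gamma_\tau=0.29$. If this power law is asymptotic, finite fourth moments force $0.21\le\gamma_N\le0.38$, and finiteness of all moments forces $\gamma_N=0.29$.

At the second moment the connection breaks down. Appendix C constructs ergodic processes with the following properties, for some $c>0$ and all large $t$ and $n$:

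- **(i)** $\tau$ is bounded, $\langle N(1)^2\rangle<\infty$ and $W(n)=O(n)$, but $V(t)\ge ct^2/\ln t$.
- **(ii)** $N(1)$ is bounded, $\langle\tau^2\rangle<\infty$ and $V(t)=O(t)$, but $W(n)\ge cn^2/\ln n$.
- **(iii)** $\langle\tau^2\rangle=\infty$, but $V(t)=O(t)$.

Kulik and Szekli [6] asked whether $\langle\tau^2\rangle=\infty$ always makes $V(t)/t$ unbounded. Example (iii) shows that it does not.

The second question concerns amplitudes, that is, the formula that replaces (1). Let $r(d)$ be the correlation coefficient of $\tau_k$ and $\tau_{k+d}$, and write $z_+=\max(z,0)$.

**Result 2.** *Let $1/2\le H<1$. Suppose that $W(n)=O(n^{2H})$ and that, for every $\varepsilon>0$,*

$$\big\langle Y(n)^2\,\mathbf 1\{|Y(n)|>\varepsilon n\}\big\rangle=o(n^{2H}). \tag{6}$$

*Then*

$$V(t)=W(t)+B(t)+o(t^{2H}),\qquad B(t)=\big\langle (N(t)-2t)_+^2\big\rangle . \tag{7}$$

*Hence, for windows containing $n$ trades on average,*

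$$\rho_N=\rho_\tau\Big[1+2\sum_{d=1}^{n-1}\Big(1-\frac dn\Big)r(d)\Big]+o(n^{2H-1}) \tag{8}$$

*holds if and only if $B(n)=o(n^{2H})$. A sufficient condition for this is*

$$\sum_n P(S_n<an)<\infty\quad\text{for some }a>0. \tag{9}$$

Condition (6) restricts only deviations of order $n$. It follows from uniform integrability of $Y(n)^2/n^{2H}$. The term $B$ is the contribution of bursts of trades.

All the hypotheses, including (9), follow from the single bound

$$\langle|Y(n)|^q\rangle=O(n^{qH})\quad\text{for some }q>\frac1{1-H}. \tag{10}$$

Under (10), $W(n)\sim Cn^{2H}$ thus implies $V(t)\sim Ct^{2H}$. This contains the theorem of [7], without its first two hypotheses and with a quarter of its moment threshold. For $\gamma_\tau=0.29$ the threshold falls from about 28 to about 7. It cannot be lowered further, because at $q=1/(1-H)$ the variance $V$ can be infinite. For $H>1/2$, condition (6) cannot be dropped from Result 2 either. Both examples are in Appendix C.

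For the two standard duration models Result 2 gives more. The treatment in [7] requires more than eight moments for the ACD(1,1) model of Engle and Russell [11], and all moments for the long memory stochastic duration (LMSD) model. In Appendix B we show that (8) holds for both as soon as $\langle\tau^2\rangle<\infty$, which is already needed to define $\rho_\tau$.

The third question is what can be inferred from one finite window, such as a trading day.

**Result 3.** *Let $\langle\tau^2\rangle<\infty$. The following bounds hold for every $t=\langle N\rangle>0$.*

*(a) If the dependence has range $L$, so that $\{\tau_k\}_{k\le0}$ is independent of $\{\tau_k\}_{k\ge L}$, then*

$$\rho_N\le L\rho_\tau+\frac{L^2(1+\rho_\tau)^2}{4t}. \tag{11}$$

*(b) Let $\tau_k=h(X_k)$, where $X_k$ is a stationary Markov chain on any state space, possibly hidden or irreversible. Suppose its relaxation time is at most $L\ge1$, in the sense that no square-integrable function of the state has lag-one correlation above $1-1/L$. Then*

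$$\rho_N\le1.55\Big[(2L-1)\rho_\tau+\frac{(2L-1)^2(1+\rho_\tau)^2}{3t}\Big]. \tag{12}$$

The derivation is in Appendix D. The case $L=1$ of (11) belongs to classical renewal theory [12, 13]. Spectral-gap bounds on counting statistics of Markov jump processes have been studied in [14]. Equations (11) and (12) involve only the moments measured in [2].

The leading term of (11) is exact: for moving sums of $L$ independent, identically distributed, bounded positive variables, (8) gives $\rho_N/\rho_\tau\to L$. The leading term of (12) is exact up to the factor 1.55. To see this, let a bounded intertrade time be repeated with probability $1-1/L$ and redrawn otherwise. Then $r(d)=(1-1/L)^d$ and $\rho_N/\rho_\tau\to2L-1$. Both examples satisfy (10) with $H=1/2$ and $q=4$. The second also shows that a first-order chain of intertrade times can produce an arbitrarily large ratio. The ratio therefore constrains the relaxation time of a Markov model, and not its order.

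Inserting the daily statistics published in [2] into (11) and (12) gives Table 1.

**Table 1.** Lower bounds on the memory, in trades.

| Stock | $\langle N\rangle$ | $\rho_\tau$ | $\rho_N$ | Range, from (11) | Relaxation time, from (12) |
|---|---|---|---|---|---|
| EESR | 6823 | 10.3 | 492.8 | $\ge47$ | $>15$ |
| SIE | 4364 | 3.8 | 124.8 | $\ge33$ | $>10$ |
| CBK | 1856 | 3.1 | 274.4 | $\ge84$ | $>27$ |
| KAR | 373 | 4.5 | 39.7 | $\ge9$ | $>3$ |

For EESR, [2] prints $\rho_N/\rho_\tau=109.4$, whereas its entries give $47.8$. We have used the entries. The table treats the published estimates as exact and includes no sampling error. Like (1), it presupposes stationarity, so any seasonality or drift of activity is counted as memory.

## Conclusion

Equation (5) gives the exact limits on how far the memory exponents of trade counts and intertrade times can differ, and Eq. (7) shows when the amplitudes agree. For the stocks studied in [2], the published moments exclude independent intertrade times and also every stationary model whose range or relaxation time is below the value in Table 1. Those moments alone cannot establish an infinite memory.

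## Appendix A. Derivation of Eq. (3)

By Palm inversion [10], the time-stationary process is obtained by placing the origin at $u\in[0,\tau_1)$ with weight $du$. For $j\ge1$,

$$P(N(t)\ge j)=\Big\langle\int_0^{\tau_1}\mathbf 1\{S_j\le u+t\}\,du\Big\rangle=\langle(t+\tau_1-S_j)_+\rangle-\langle(t-S_j)_+\rangle .$$

Since $S_j-\tau_1$ has the law of $S_{j-1}$, the sum over $j>n$ telescopes. This gives, for integer $x=n\ge 0$,

$$\langle(N(t)-x)_+\rangle=\langle(t-S(x))_+\rangle . \tag{A1}$$

Both sides are linear in $x$ between integers, so (A1) holds for all $x\ge0$. Equation (3) follows from $|z|=2z_+-z$.

We next derive the comparison used in Appendix B. Put $K(t,x)=\frac12\big(\langle|N(t)-x|\rangle-|t-x|\big)$. For $x\ge t$, $K$ equals both sides of (A1). For $x\le t$ it equals $\langle(x-N(t))_+\rangle=\langle(S(x)-t)_+\rangle$. Integration over $x$ gives

$$V=V_0+B,\qquad V_0(t)=2\int_0^{2t}K\,dx,\qquad B(t)=2\int_{2t}^\infty K\,dx . \tag{A2}$$

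Substituting $x=t\pm y$,

$$V_0(t)=2\int_0^t\big\langle(-Y(t+y)-y)_++(Y(t-y)-y)_+\big\rangle\,dy .$$

For $0<\varepsilon<1$ define

$$\Lambda_\varepsilon(y)=\langle(|Y(y)|-\varepsilon y)_+\rangle,\qquad I_\varepsilon(t)=\int_0^t\Lambda_\varepsilon(y)\,dy .$$

The process $S$ has stationary increments, so $|Y(t\pm y)-Y(t)|$ has the law of $|Y(y)|$. Subadditivity of $z_+$ gives, for real $z$ and $\delta$,

$$(z-(1+\varepsilon)y)_+-(|\delta|-\varepsilon y)_+\le(z+\delta-y)_+\le(z-(1-\varepsilon)y)_++(|\delta|-\varepsilon y)_+ .$$

Apply this to the two terms of the integrand, with $z=-Y(t)$ and $z=Y(t)$. The integrand then lies between the two quantities $\langle(|Y(t)|-(1\pm\varepsilon)y)_+\rangle\mp2\Lambda_\varepsilon(y)$. Since $2\int_0^t(|z|-by)_+dy=[z^2-(|z|-bt)_+^2]/b$, we obtain, whenever $W$ is finite,

$$\frac{W(t)-\langle(|Y(t)|-t)_+^2\rangle}{1+\varepsilon}-4I_\varepsilon(t)\le V_0(t)\le\frac{W(t)}{1-\varepsilon}+4I_\varepsilon(t). \tag{A3}$$

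We also have the elementary bounds

$$\Lambda_\varepsilon(y)\le2y,\qquad\Lambda_\varepsilon(y)\le\frac{\langle Y(y)^2\,\mathbf 1\{|Y(y)|>\varepsilon y\}\rangle}{\varepsilon y}. \tag{A4}$$

Besides (3), we used only properties shared by $N$ and $S$: each starts at zero, is nondecreasing, and has stationary increments of unit mean rate. The roles of $N$ and $S$ may therefore be exchanged.

## Appendix B. Derivation of Eqs. (5), (7) and (8)

*Equation (5).* Let $p<\infty$. The upper bound is trivial if $\gamma_\tau=0$. Otherwise fix $0<\gamma<\gamma_\tau$, so that $\gamma<1$ and $W(x)\le Cx^{2-\gamma}$ for $x\ge1$. By (A3) and (A4) with $\varepsilon=1/2$, we have $V_0(t)=O(t^{2-\gamma})$.

For $t\ge1$ and $x\ge2t$, the two sides of (A1) give two bounds:

$$K\le t\,P(S(x)<x/2)\le4Ct\,x^{-\gamma},\qquad K\le\langle N(t)^p\rangle\,x^{1-p}\le C't^px^{1-p}.$$

The first uses Chebyshev's inequality. The second uses Minkowski's inequality in the form $\|N(t)\|_p\le\lceil t\rceil\,\|N(1)\|_p$. Take $A\ge2$, and use the first bound for $x\le At$ and the second for $x>At$. Then

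$$B(t)\le C''\big(t^{2-\gamma}A^{1-\gamma}+t^2A^{2-p}\big).$$

The choice $A=2t^{\gamma/(p-1-\gamma)}$ gives $V(t)=O(t^{2-\gamma'})$, where

$$\gamma'=\frac{\gamma(p-2)}{p-1-\gamma}\le\gamma,\qquad\frac1{\gamma'}-1=\frac{p-1}{p-2}\Big(\frac1\gamma-1\Big).$$

Letting $\gamma\uparrow\gamma_\tau$ proves the upper bound in (5). Exchanging $N$ and $S$, and noting that $S(1)=\tau_1$, proves the lower bound. Infinite indices follow by letting $p$ or $\kappa$ grow.

*Equations (7) and (8).* Condition (6) extends to real arguments, since $Y(x)$ is within one of $Y(n)$, where $n=\lfloor x\rfloor$ or $\lceil x\rceil$ is chosen independently. By (A4), $\Lambda_\varepsilon(y)=o(y^{2H-1})$, so $I_\varepsilon(t)=o(t^{2H})$ for each $\varepsilon$. Condition (6) also gives $\langle(|Y(t)|-t)_+^2\rangle=o(t^{2H})$.

Divide (A3) by $t^{2H}$, let $t\to\infty$, and then let $\varepsilon\to0$. Since $W(t)=O(t^{2H})$, this gives $V_0=W+o(t^{2H})$, which is (7). The main term of (8) equals $W(n)/n$, and the stated equivalence follows.

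Now assume (9), where we may take $a\le1$, and put $A=2/a$.

- For $2t\le x\le At$ we have $t-S(x)\le|Y(x)|-x/2$. This range contributes at most $2I_{1/2}(At)=o(t^{2H})$ to $B$.
- For $x>At$ and $t\ge1$ we have $t\le a\lfloor x\rfloor$, so $K\le t\,P(S_{\lfloor x\rfloor}<a\lfloor x\rfloor)$. By (9) this range contributes $o(t)$.

Hence $B(t)=o(t^{2H})$.

*Condition (10).* Here $q>2$, so $W(n)=O(n^{2H})$. The left side of (6) is at most $(\varepsilon n)^{2-q}\langle|Y(n)|^q\rangle=O(n^{2H-(q-2)(1-H)})$. Also $P(S_n<n/2)=O(n^{-q(1-H)})$, which is summable.

*The two duration models.* We use the standard fact that $M_n^2/n$ is uniformly integrable when $M_n$ is a martingale with stationary square-integrable increments. Indeed, truncation splits $M_n$ into a martingale with bounded increments, whose fourth moment is $O(n^2)$, and one whose variance is an arbitrarily small multiple of $n$. In both models the $\xi_k\ge0$ are independent and identically distributed with mean one.

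In the ACD(1,1) model, $\tau_k=\psi_k\xi_k$ and $\psi_k=\omega_0+\alpha\tau_{k-1}+\beta\psi_{k-1}$, with $\alpha,\beta\ge0$ and $\omega_0=1-\alpha-\beta>0$. Summing the recursion gives

$$\omega_0Y(n)=(1-\beta)\sum_{k=1}^n(\tau_k-\psi_k)+\psi_1-\psi_{n+1}.$$

The sum is a martingale. If $\langle\tau^2\rangle<\infty$, then $Y(n)^2/n$ is uniformly integrable. Since $\tau_k\ge\omega_0\xi_k$, Chernoff's bound for the lower tail gives (9). Thus (8) holds with $H=1/2$.

In the LMSD model, $\tau_k=e^{z_k}\xi_k$. Here $z_k$ is a Gaussian moving average, independent of the $\xi_k$, with coefficients asymptotic to a multiple of $j^{H-3/2}$, where $1/2<H<1$. Lemma 1 of [7] states that if $\xi$ has all moments, then every $L^q$ norm of the centred partial sums is $O(n^H)$.

Apply that lemma to $e^{z_k}\min(\xi_k,1)\le\tau_k$. Markov's inequality gives (9). Conditional averaging over the $\xi_k$ shows that the centred sums of $e^{z_k}$ also have $L^q$ norms $O(n^H)$. The remainder of $Y(n)$ is the martingale $\sum_k e^{z_k}(\xi_k-1)$. Hence $Y(n)^2/n^{2H}$ is uniformly integrable when $\langle\xi^2\rangle<\infty$, and (8) follows.

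## Appendix C. Sharpness of Eqs. (5), (6) and (10)

For $k\ge2$ put $M_k=2^k$, and choose numbers $r_k\ge2$ and probabilities $w_k$. Tile the line with a stationary renewal sequence of cycles. A cycle has type $k$ and length $2M_k$ with probability proportional to $w_k/M_k$. A fixed point then lies in a cycle of type $k$ with probability $w_k$, at a uniform position. The tiling is ergodic.

Let $g$ be the continuous increasing map that fixes all cycle ends and has slope $1/r_k$ on the first half of a type $k$ cycle and slope $2-1/r_k$ on the second half. Its inverse $f$ has slope $r_k$ on an initial stretch of length $M_k/r_k$, and slope at most one on the rest of the cycle. We need three estimates, valid for $p,q\ge1$:

$$\langle|g(x)-g(0)-x|^q\rangle\le2^q\sum_kw_k\min(x,M_k)^q, \tag{C1}$$

$$\langle(f(t)-f(0)-t)^2\rangle\ge\frac{t^2}{16}\sum_{k:\,M_k\ge2tr_k}w_kr_k, \tag{C2}$$

$$\langle(f(1)-f(0))^p\rangle\le\langle f'(0)^p\rangle\le1+\sum_kw_kr_k^{p-1}. \tag{C3}$$

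For (C1), the function $g(x)-x$ has slope at most one in modulus, and is bounded by $M_k$ on a type $k$ cycle. Its increment is therefore at most $\min(x,M_k)+\min(x,M_{k'})$ in modulus, where $k$ and $k'$ are the types at $0$ and $x$.

For (C2), let $M_k\ge2tr_k$. The window $[0,t]$ lies inside a steep stretch of type $k$ with probability $w_k(M_k/r_k-t)/(2M_k)\ge w_k/(4r_k)$. The deviation is then $(r_k-1)t\ge r_kt/2$.

Estimate (C3) is Jensen's inequality.

Let $j$ run over the unit lattice through the cycle ends. The *burst process* has trades at the times $g(j)$, and satisfies $\tau\le2$. The *pause process* has trades at the times $f(j)$, and satisfies $N(1)\le3$. Both have unit rate.

If the trades are at $\varphi(j)$, then $N(t)$ is within one of $\varphi^{-1}(t)-\varphi^{-1}(0)$. Each cycle contains as many trades as its length. Hence $S_n$ has the law of $\varphi(j_0+n)-\varphi(j_0)$, where $j_0$ is the lattice point in $[0,1)$. This differs from $\varphi(n)-\varphi(0)$ by at most $2\|\varphi(1)-\varphi(0)\|_q$ in $L^q$.

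For the burst process, therefore, (C1) bounds $W$ above, (C2) bounds $V$ below, and (C3) controls the moments of $N(1)$. For the pause process the roles of counts and intervals are exchanged.

*The region (5).* Take target values $0<\theta\le\theta'\le\theta(p-1)/(p-2)$. Put

$$\gamma=\frac1{1+\theta},\qquad b=\gamma\Big(1-\frac\theta{\theta'}\Big),\qquad w_k\propto\frac{M_k^{-\gamma}}{k^2},\qquad r_k=2M_k^b .$$

Then $0\le b\le\gamma/(p-1)<\gamma<1$. Consider the burst process.

By (C3), $N(1)$ has a finite moment of order $p'=1+\gamma/b\ge p$, and all moments if $b=0$. By (C1), $W(n)=O(n^{2-\gamma})$, so $\theta_\tau\le\theta$. At $t=M_k^{1-b}/4$, the $k$-th term of (C2) gives, for large $k$,

$$V(t)\ge c\,t^{2-(\gamma-b)/(1-b)}/\ln^2t .$$

Hence $\theta_N\ge(1-\gamma)/(\gamma-b)=\theta'$. On the other hand, (5) with $p'$ gives $\theta_N\le\theta_\tau\gamma/(\gamma-b)=\theta_\tau\theta'/\theta$. Together these force $\theta_\tau=\theta$ and $\theta_N=\theta'$. The pause process, with $\kappa$ in place of $p$, fills the other half of the region.

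*Examples (i) and (ii).* Take $w_k\propto1/M_k$ and $r_k=M_k/(k\ln^2k)$. The sum in (C1) is $O(x)$ for $q=2$, and the sum in (C3) is finite for $p=2$. For large $t$ the sum in (C2) includes all $k\ge2t$, and so is at least $c/\ln t$. The burst process gives (i), and the pause process gives (ii).

*Example (iii) and the threshold in (10).* Take $w_k\propto1/M_k$ and $r_k=M_k$. In the pause process a type $k$ cycle contains an interval of length $M_k$. Hence $\langle\tau^2\rangle\ge\sum_kw_kM_k/2=\infty$, while $V(t)=O(t)$ by (C1).

In the burst process, (C1) gives $\langle|Y(n)|^q\rangle=O(n^{q-1})$, which is $O(n^{qH})$ at $q=1/(1-H)$. A type $k$ cycle starts in $(0,1]$ with probability $w_k/(2M_k)$, and then $N(2)\ge M_k$. Hence $V(t)=\infty$ for $t\ge2$.

*Condition (6).* Let $H>1/2$ and $\gamma=2-2H$. Take the burst process with $w_k\propto M_k^{-\gamma}$ and all $r_k$ equal to a constant $r_*$. Condition (9) holds because $\tau\ge1/r_*$. For large $t$, (C1) and (C2) give $W(t)\le Ct^{2H}$ and $V(t)\ge c\,r_*^{1-\gamma}t^{2H}$, with $c$ and $C$ independent of $r_*$. So (8) fails when $r_*$ is large.

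## Appendix D. Derivation of Eqs. (11) and (12)

Write $\mu=\langle\tau^2\rangle=1+\rho_\tau$. Integrating (A1) over $x$ gives

$$V(t)+t^2=2\int_0^\infty\langle(t-S(x))_+\rangle\,dx=t+2\sum_{n\ge1}\langle(t-S_n)_+\rangle . \tag{D1}$$

*Independent intervals.* We follow Lorden's argument [12]. Let $\nu(u)$ be the first $n$ with $S_n>u$, and put $R(u)=S_{\nu(u)}-u$. Wald's identity gives $\langle\nu(u)\rangle=u+\langle R(u)\rangle$, so (D1) becomes $V(t)=2\int_0^t\langle R(u)\rangle\,du-t$.

The area under the sawtooth $R$ satisfies $2\int_0^tR\,du=\sum_{k\le\nu(t)}\tau_k^2-R(t)^2$. Applying Wald's identity again,

$$V(t)\le\mu\big(t+\langle R(t)\rangle\big)-\langle R(t)\rangle^2-t\le\rho_\tau t+\mu^2/4 . \tag{D2}$$

*Equation (11).* Let primes refer to independent intervals with the same distribution as $\tau$. Following Hoeffding [15], split $S_n$ into $L$ sums according to the index modulo $L$. Each has independent terms, and a uniformly chosen one has the law of $S'(n/L)$. Subadditivity of $z_+$ gives

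$$\langle(t-S(x))_+\rangle\le L\,\langle(t/L-S'(x/L))_+\rangle$$

for integer $x$. Both sides are linear between integers, so this holds for all $x\ge 0$. By (D1), $V(t)\le L^2V'(t/L)$, and (D2) yields (11).

*Equation (12).* We compare with the repeat-or-redraw chain, an idea used for concentration bounds by León and Perron [16]. Let $Q$ be the transition operator, and put $\lambda=1-1/L$ and $\ell=2L-1$. For $s>0$ define the bounded functions

$$u_J(X_1)=\sum_{n=1}^J\langle e^{-sS_n}\mid X_1\rangle .$$

They satisfy $u_J\le u_{J+1}=e^{-sh}(1+Qu_J)$. Write $u=u_J$, multiply by $e^{sh}u$ and average. The hypothesis gives $\langle u\,Qu\rangle\le\lambda\langle u^2\rangle+\langle u\rangle^2/L$, so

$$\langle(e^{sh}-\lambda)u^2\rangle\le\langle u\rangle+\langle u\rangle^2/L .$$

Put $m=\langle(1-\lambda)/(e^{s\tau}-\lambda)\rangle<1$. By the Cauchy–Schwarz inequality, the left side is at least $\langle u\rangle^2/(Lm)$. Solving for $\langle u\rangle$ and letting $J\to\infty$,

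$$\Phi(s):=\sum_{n\ge1}\langle e^{-sS_n}\rangle\le\frac L{1-m}-L . \tag{D3}$$

Now $m=\langle e^{-s\zeta}\rangle$, where $\zeta=G\tau$ and $G$ is an independent geometric variable on $\{1,2,\dots\}$ with mean $L$. Thus $\langle\zeta\rangle=L$ and $\langle\zeta^2\rangle=L\ell\mu$. The function $\chi(y)=(1-e^{-y})/y$ is convex. Jensen's inequality with weight $\zeta/L$ gives

$$1-m=s\langle\zeta\,\chi(s\zeta)\rangle\ge sL\,\chi(s\ell\mu).$$

Also $1/\chi(y)=\frac y2+\frac y2\coth\frac y2\le1+\frac y2+\frac{y^2}{12}$. Taking the Laplace transform of (D1) and using (D3),

$$s^2\int_0^\infty e^{-sy}V(y)\,dy=1+2\Phi(s)-\frac2s\le\ell\rho_\tau+\frac{s\ell^2\mu^2}6 . \tag{D4}$$

In particular $V$ is finite. It therefore has a spectral representation with a nonnegative measure $\Gamma$, the Bartlett spectrum [10]:

$$V(t)=\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,\Gamma(d\omega),\qquad s\int_0^\infty e^{-sy}V(y)\,dy=\int\frac{2\,\Gamma(d\omega)}{s^2+\omega^2}.$$

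Take $s=2/t$ and $v=\omega t/2$. The ratio of the two integrands is $2(1+v^2)\sin^2v/v^2$.

- For $|v|<\pi$, the product formula for the sine gives $\sin v/v\le e^{-v^2/6}$. The ratio is then at most $2(1+v^2)e^{-v^2/3}\le6e^{-2/3}<3.1$.
- For $|v|\ge\pi$, the ratio is at most $2(1+\pi^{-2})<3.1$.

Hence $V(t)/t$ is at most $1.55$ times the left side of (D4) at $s=2/t$. This is (12).
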